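\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\Fill}{\textsc{Fill}}
\newcommand{\Late}{\mathrm{Late}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\paragraph}[1]{\vspace{.2cm}\noindent\textbf{#1}}

\title{Fully Dynamic Two-Choice Linear Probing\\ Is Optimal at Full Load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How quickly can a linear-probing hash table with two hash functions be updated, if its queries must take constant expected time? Azarmehr, Bender, Kuszmaul, and Silver recently achieved $O(\epsilon^{-1/2})$ time per insertion at load factor $1-\epsilon$, without deletions. We support both insertions and deletions in $O(\min\{\log\epsilon^{-1},\log\log n\})$ amortized expected time, with $O(1)$ expected query time, at all load factors up to and including $1$. At full load this is optimal among \emph{all} classical open-addressed hash tables, whatever their probe sequences. If the second hash may be drawn close to the first, the update time falls to $O(\log\log\epsilon^{-1})$, which is optimal at every load factor. Our tables do not keep their keys sorted by hash, and this is necessary: a full sorted table needs $\Omega(\log n/\log\log n)$ time per update.
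\end{abstract}

\section{Introduction}

A linear-probing hash table looks for a key by reading an array of $n$ slots from the key's hash onward. Its appeal is that a query touches one contiguous piece of memory. Its weakness is high load. When a $1-\epsilon$ fraction of the slots is occupied, for $n^{-1/2}\le\epsilon\le 1/2$, the average key lies $\Omega(\epsilon^{-1})$ slots past its hash, however the keys are arranged \cite{Pet57,Knu63}.

Azarmehr, Bender, Kuszmaul, and Silver \cite{ABKS26} showed that a second hash function cures this for queries. In \defn{two-choice linear probing}, a key $x$ may be stored after either $h_1(x)$ or $h_2(x)$, and a query scans from both. By moving keys between their two hashes, they obtain $O(1)$ expected query time at any load factor. Their insertions take $O(\epsilon^{-1/2})$ expected time, which grows to $\sqrt n$ as the table fills. They do not treat deletions.

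Other probe sequences allow much faster updates. Rainbow hashing, due to Bender, Kuszmaul, and Zhou \cite{BKZ24}, has $O(1)$ expected query time and handles insertions and deletions in $O(\log\log\epsilon^{-1})$ expected time. The same paper proves this optimal for \defn{classical open addressing}, in which each key has a fixed probe sequence: a table that supports load factor $1-\epsilon$ with $O(1)$ expected time per positive query must move $\Omega(\log\log\epsilon^{-1})$ keys per update, amortized and in expectation, no matter how much metadata it stores. So we ask: \emph{must the locality of linear probing be paid for with slow updates?}

There is a reason to expect that it must. A deletion leaves a hole in a random place. To fill the hole well, we need a key whose other hash is close to it. With independent hash functions that key could be anywhere, and pointers to such keys would cost $\log n$ bits per slot. Krapivin and Kuszmaul \cite{KK26} describe this obstacle for cuckoo hashing, and avoid it by correlating the two hashes. We show that linear probing can overcome it with independent ones.

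\paragraph{Insertions and deletions, up to load factor $1$.} Our main result is the following.

\begin{theorem}[Dynamic two-choice linear probing]\label{thm:main}
Let $0\le\epsilon\le 1/2$. There is an implementation of two-choice linear probing, with two fixed independent hash functions and $O(n)$ bits of metadata, that supports any sequence of insertions and deletions with at most $(1-\epsilon)n$ keys present at a time. Every query, positive or negative, takes $O(1)$ expected time. Insertions and deletions take $O(\min\{\log\epsilon^{-1},\log\log n\})$ amortized expected time.
\end{theorem}

By the lower bound of \cite{BKZ24}, this is optimal whenever $\epsilon\le 2^{-\log^{\Omega(1)}n}$, and in particular for a full table. The metadata allowance of $O(1)$ bits per slot is the one used in \cite{ABKS26}. A positive query does not need the metadata: it just scans until it meets its key.

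The proof has two parts. The first fills each hole at once with a distant key, and then improves that choice over time. If every update samples $T$ random second hashes, then after $a$ updates the best sample is about $n/(Ta)$ slots from the hole. Summing over the ages $\epsilon n\le a\le n$ gives total distance $(n/T)\log\epsilon^{-1}$, so we should take $T\approx\log\epsilon^{-1}$. For this to work, holes of all ages must share the same samples, at $O(1)$ time per sample. Section~\ref{sec:front} arranges this with a tree of queues.

The second part, in Section~\ref{sec:back}, fills the last $1/\operatorname{polylog}n$ fraction of the table. It uses the few keys whose two hashes happen to lie in prescribed sparse sets. These keys are rare enough that we can afford pointers to them, and numerous enough to carry a free slot across the table in $O(\log\log n)$ moves.

\paragraph{Optimal bounds at every load factor.} If the two hashes need not be independent, then Theorem~\ref{thm:main} can be applied to small pages of the table.

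\begin{theorem}[A local second hash]\label{thm:local}
Let $0<\epsilon\le1/2$. Divide the table into pages of $O(\epsilon^{-4})$ slots, and let $h_2(x)$ be uniform in the page of $h_1(x)$. Scans wrap around within a page, and move on to the next page only in the rare case that it is full. Then load factor $1-\epsilon$ can be supported with $O(n)$ bits of metadata, $O(1)$ expected query time, and $O(\log\log\epsilon^{-1})$ amortized expected time per insertion and deletion.
\end{theorem}

This matches the lower bound of \cite{BKZ24} for all $\epsilon\ge 1/n$. In this sense, two linear scans are as good as any probe sequence.

\paragraph{Order must be given up.} The table of \cite{ABKS26} is \emph{ordered}: its keys are sorted by the hashes they use. Ours are not, and Section~\ref{sec:ordered} shows that they cannot be.

\begin{theorem}[Ordered tables]\label{thm:ordered}
Take a full ordered two-choice table with independent hash functions. Delete a uniformly random key and insert a new one. With probability $1-o(1)$, restoring the order requires changing the slot or the hash choice of $\Omega(\log n/\log\log n)$ keys.
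\end{theorem}

\paragraph{What remains open.} For independent hash functions and larger $\epsilon$, we do not close the gap between Theorem~\ref{thm:main} and the $\Omega(\log\log\epsilon^{-1})$ lower bound. Our update bounds are amortized, whereas those of \cite{ABKS26,BKZ24} hold for each operation. We have made no attempt to keep the constants small.

\section{Related Work}

\paragraph{Linear probing.} Ordered linear probing is due to Amble and Knuth \cite{AK74}. With one hash function, graveyard hashing \cite{BKK21} achieves $O(\epsilon^{-1})$ amortized expected time for all operations. It uses periodic rebuilds and artificial tombstones, as we do. Two-choice linear probing was studied at constant load, for its maximum query time, in \cite{DDM23}. Our starting point is the \emph{dart throwing} of \cite{ABKS26}: a key is placed by evicting a nearby key whose second hash is still unexamined, and that second hash serves as a random sample. That paper also widens the targets of the darts as free slots become scarce.

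\paragraph{Open addressing at high load.} Section~\ref{sec:back} borrows from rainbow hashing \cite{BKZ24} the idea of $O(\log\log n)$ tiers of half-filled buffers. Braided cuckoo hashing \cite{KK26} achieves $O(\log\epsilon^{-1})$ worst-case time for all operations, with high probability. It also pushes and pulls keys through layers, and it chooses which keys to forward without looking at their second hashes, as we do. Both papers design their hash functions around the hierarchy. We have to find a hierarchy among two independent uniform hashes, with each move charged its distance along the array.

For insertions alone, Farach-Colton, Krapivin, and Kuszmaul \cite{FKK26} achieve $O(1)$ expected time for all operations with a tree-shaped probe sequence. Like them, we fill holes in regions of increasing size, and shift the cost of a new key onto a random victim. The terms front yard and backyard follow \cite{ANS10}, and Lemma~\ref{lem:fill} is a witness-tree argument in the style of \cite{Voc03}.

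\section{Preliminaries}\label{sec:prelim}

Slots and hash positions are indexed modulo $n$, and distances are measured forward. Throughout, $n$ is a sufficiently large power of two. Hash functions are fully random, the operations are fixed in advance, and we work on a word RAM with words of $\Omega(\log n)$ bits. Only absent keys are inserted and only present keys are deleted. An amortized bound of $t$ means that any $m$ updates take $O(n+mt)$ expected time, including initialization. We read $\log\log\epsilon^{-1}$ as at least $1$. \emph{With high probability} (w.h.p.) means with probability $1-O(n^{-3})$.

\paragraph{Padding.} We keep the number of keys at a fixed value $N$ by adding dummy keys $\bot_1,\bot_2,\ldots$, which are marked by a bit and hashed like any other key. A real insertion first deletes the last dummy, and a real deletion then inserts the next one. So \defn{updates} come in pairs, a deletion followed by an insertion, and their sequence is still fixed in advance.

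\paragraph{Epochs and failures.} Time is divided into \defn{epochs} of a fixed length $M\le n$. Each begins with a rebuild, whose first step is to shuffle the keys uniformly at random. The hash functions stay the same. The behavior in an epoch depends only on the hashes and on that epoch's coins, so it suffices to analyze one epoch. A key present at the rebuild is \defn{old} until it is first deleted. A key inserted during the epoch is \defn{new}, even if it was old before.

We will list some events that make an epoch \defn{fail}. After a failure, keys are kept in arbitrary slots and every operation scans the whole table, until the next rebuild. Epochs will succeed w.h.p., so this adds $o(1)$ to all expected costs. In the analysis, the process simply stops at a failure.

\paragraph{Tools.} We use Chernoff bounds, also for indicators whose probabilities are bounded conditionally on the past, and the negative association of bin loads \cite{DR98}. Chatterjee \cite[Proposition 1.1]{Cha07} proved that if $a_{ij}\in[0,1]$, $\pi$ is a uniform permutation, and $X=\sum_i a_{i\pi(i)}$ has mean $\mu$, then $\Pr[|X-\mu|\ge t]\le 2e^{-t^2/(4\mu+2t)}$. In particular,
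\begin{equation}\label{eq:perm}
\Pr[X\le\mu/2]\le 2e^{-\mu/20}.
\end{equation}
Finally, we use the variable-bit-length arrays of Blandford and Blelloch \cite{BB08}. These store $O(n)$ strings, each of $O(\log n)$ bits and of total length $O(n)$, in $O(n)$ bits, with $O(1)$ amortized time per access or change.

\section{A Two-Choice Algorithm With $O(\log\epsilon^{-1})$ Updates}\label{sec:front}

This section builds a table called the \defn{front yard}. A \defn{cell} is an aligned interval whose size is a power of two. Let $b$ be a sufficiently large constant power of four, and let $B$ be a power of two with $b\le B\le\log^{30}n$. Cells of size $b$ are \defn{buckets}, and cells of size $B$ are \defn{blocks}.

Section~\ref{sec:back} needs the following extra generality, which can be ignored on a first reading. There is a fixed set $A$ of hash positions, with at most one in each bucket. Some keys with $h_1(x)\in A$ are \defn{connectors}, which the front yard does not store. Whether $x$ is a connector is determined by its two hashes, and given $h_1(x)$ it has probability at most $1/2$. Also, the second slots of some buckets are \defn{reserved}, and the front yard does not use them. Let $F$ be the number of unreserved slots minus the number of non-connector keys.

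\begin{proposition}\label{prop:front}
Suppose that $N\ge n-n/B$, and that in each epoch, w.h.p.,
\begin{equation}\label{eq:F}
0.4\,n/B\le F\le 0.6\,n/B\qquad\text{at all times.}
\end{equation}
Then the non-connector keys can be stored with $O(n)$ bits of metadata, $O(1)$ expected query time, and $O(\log B)$ amortized expected update time.
\end{proposition}

This proves Theorem~\ref{thm:main} for $\epsilon\ge1/\log n$. Use no connectors or reserved slots, let $B$ be the least power of two that is at least $\max\{b,\epsilon^{-1}\}$, and set $N=n-n/(2B)$.

\subsection{The Algorithm}

Let $L=\log_2B$, let $T$ be the least power of two that is at least $\max\{512,L\}$, and set
\[
K=64\sqrt b,\qquad R=\frac{n}{BT},\qquad M=\frac{n}{bT}.
\]
An epoch consists of $B/b$ \defn{rounds} of $R$ updates each, counting updates to connectors. Our aim is to spend $O(n)$ time per epoch.

The first slot of each block is a \defn{parking slot}. The other unreserved slots are \defn{ordinary}, and an empty ordinary slot is a \defn{hole}. The \defn{home} of a position $u$ is the bucket after the one containing $u$. The rebuild marks most keys as \defn{fresh}. A fresh key sits in the home of its first hash, and its second hash has not yet influenced the table. No key becomes fresh later in the epoch.

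\paragraph{Throwing a token.} A \defn{token} is a key waiting to be placed, together with one of its hashes $u$. To \defn{throw} it, walk through the fresh keys from the start of the home of $u$. For each such key $y$, make a \defn{trial}: unmark $y$ and toss a fair coin. The trial succeeds if the coin shows heads and $h_2(y)$ is not the position of an earlier dart of this epoch. If it does not succeed, $y$ stays where it is and the walk continues. If it does, the token \defn{settles} in the slot of $y$, and $y$ becomes the token, with hash $h_2(y)$. We call the position $h_2(y)$ a \defn{dart}.

The new token may be thrown in turn. It may instead be put in a parking slot or a hole, in which case it is a \defn{far} key. A far key that is picked up again is a token with the same hash. To \defn{park} a token, throw repeatedly until a dart lands in the block before an empty parking slot, and put the current token in that slot.

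\paragraph{Filling holes.} Every hole has an \defn{anchor}, a position at or shortly before it. The \defn{lag} of a far key in a former hole is the distance from its dart to the anchor.

The procedure $\Fill(\lambda)$ fills all holes from a given supply of tokens. Stage $i=0,1,\ldots$ works with cells of size $\lambda2^i$, and the last stage has cells of size $n/4$. Stage $i$ makes $Kn/(\lambda2^i)$ throws. Whenever a dart lands in the cell before a cell that contains the anchor of a hole, we put the token in one such hole and take the next token from the supply. We stop as soon as no hole remains.

\paragraph{Rebuilding.} After the shuffle, fill the ordinary slots of each bucket with as many keys as possible, among those whose first hash has this home and is not in $A$. These keys are fresh. Every other non-connector key becomes a token with its first hash. Anchor each hole at itself, run $\Fill(b)$ with these tokens, and park those that are left. This is done in place: keys not yet placed sit in slots not yet assigned, and are swapped out when those slots are needed.

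\paragraph{Updates.} A deletion from an ordinary slot gives birth to a \defn{vacancy}. This is a record of the hole and its anchor, which we keep after the hole is filled. A vacancy has a \defn{level} $k\in\{0,\ldots,L\}$, and waits in the first-in-first-out queue of the cell of size $2^k$ that contains its anchor. It is born at level $L$.

New keys are handled separately, so that reinserting the same key many times does not use up the fresh keys near its hash. Each position $j$ owns a list of slots, its \defn{berths}, which is empty after the rebuild. The new keys with first hash $j$ occupy a prefix of this list.
\begin{itemize}
\item \emph{Inserting $x$.} Let $j=h_1(x)$. If some berth of $j$ does not hold a new key, put $x$ in the first such berth. Cancel any vacancy there, and park the far key that was there, if any. Otherwise park $x$, as a token with hash $j$. The slot in which $x$ settles becomes the next berth of $j$.
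\item \emph{Deleting a new key $x$.} Remove $x$, and close the gap with the last new key in the berths of $h_1(x)$. The emptied berth gets a vacancy with anchor $h_1(x)$.
\item \emph{Deleting an old key.} Remove it from its slot $p$. If $p$ is ordinary, cancel any vacancy at $p$, and create one with anchor $p$.
\end{itemize}

\paragraph{Maintenance.} At the end of each round we run $\Fill(B)$, using parked keys as the supply. Now every vacancy has a far key as its occupant.

We then \defn{polish}. Pick up a parked key and make $2n/B$ throws. After the $t$-th dart $u$, go through the levels $k\equiv t\pmod 2$ in increasing order. Let $I$ be the cell of size $2^k$ after the one containing $u$. If the queue of $I$ is not empty, \defn{serve} its first vacancy, as follows. Of the occupant and the token, the one whose hash is closer to the anchor stays in the slot, and the other becomes the token. The vacancy moves to level $k-1$, or is retired if $k=0$. After the last throw, park the token.

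Thus a single dart can improve vacancies at many levels: the key released by one of them is still close enough to help the next.

\paragraph{Queries.} A position is \defn{flagged} while it is the dart of a far key. Darts are distinct, so this key is unique. To query $x$, scan from each $h_i(x)$ through the first bucket, at or after its home, that contains a fresh key. If $h_2(x)$ is flagged, continue the second scan up to the far key with that dart. This is correct because a token never settles beyond a key that is still fresh.

\paragraph{Failures.} The epoch fails if \eqref{eq:F} is violated, if a throw runs out of fresh keys, if $\Fill$ leaves a hole, if parking needs more than $n/100$ darts in total, or if the metadata outgrows its space.

By \eqref{eq:F}, the supply of tokens always exceeds the number of holes, since the difference is $n/B-F$. Also, at least $F-R\ge0.39\,n/B$ parking slots are empty whenever we park. The total number of darts is at most
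\[
2Kn/b+(B/b)(2K+2)n/B+n/100\le n/50 .
\]

\subsection{Analysis}

We first isolate the randomness. Name the old keys by their places after the shuffle. The \defn{history} consists of the first hashes and connector status of the named keys and of the keys inserted so far, the names of the old keys deleted so far, and the outcomes of the trials so far. The outcome of a trial is either a dart or the bare fact that it did not succeed. The history determines the state of the front yard. We use three facts.

\begin{enumerate}
\item[(F1)] Given the history, a trial succeeds with probability at least $0.49$, and its dart is uniform among the unused positions. Label every dart that might be thrown by its purpose: its index within a given stage of a given call to $\Fill$, within a given polishing step, or among the parking darts. We may then assume that the dart with label $i$ is $\pi(i)$, for a uniform permutation $\pi$ that is drawn in advance.
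\item[(F2)] The shuffle makes the naming uniform and independent of the named hash values. So, given the history and $\pi$, a given old key is equally likely to have any name not yet deleted. There are more than $n/2$ such names. Hence the key lies in a given set $S$ of front-yard slots with probability at most $2|S|/n$.
\item[(F3)] Suppose that a non-connector $x$ has not produced a dart. Given the history and the name of $x$, if any, $h_2(x)$ takes each value with probability at most $2/n$. Indeed, all that can be known is either that its trial did not succeed, or that $h_1(x)\in A$ and $x$ is not a connector. Each of these has conditional probability at least $1/2$.
\end{enumerate}
If we condition on the first hash of one key, then (F1) is unaffected and (F2) holds for all other keys. If we condition on both of its hashes, the first sentence of (F1) holds for the trials of all other keys.

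\paragraph{Fresh keys do not run out.} A bucket is \defn{exhausted} if it has no fresh key when the epoch ends or fails. A \defn{run} is a maximal interval of exhausted buckets.

\begin{lemma}\label{lem:runs}
A fixed set $Q$ of buckets is a union of runs with probability at most $e^{-|Q|}$. This holds even conditioned on both hashes of one key.
\end{lemma}
\begin{proof}
Let $X_i$ count the keys at the rebuild, other than the conditioned one, whose first hash has home $i$ and is not in $A$. It is binomial with mean in $[b-3,b]$, so $\E[e^{(b-X_i)/\sqrt b}]\le e^{3/\sqrt b+1/2}\le2$. Let $\Delta(Q)=\sum_{i\in Q}\max\{0,b-X_i\}$. By negative association,
\begin{equation}\label{eq:deficit}
\E\big[e^{\Delta(Q)/\sqrt b}\big]\le3^{|Q|}.
\end{equation}
Put $q=b|Q|$. By \eqref{eq:deficit}, (F1), and Chernoff bounds, the following all hold except with probability $e^{-\Omega(\sqrt b\,|Q|)}\le e^{-|Q|}$. (The conditioned key changes each count by at most one.)
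\begin{enumerate}
\item[(i)] $\Delta(Q)\le0.01q$.
\item[(ii)] At most $1.01q$ of the keys at the rebuild have a first hash with home in $Q$.
\item[(iii)] At most $0.01q$ of the keys updated in the epoch have a first hash with home in $Q$.
\item[(iv)] At most $0.05q$ darts have their home in $Q$.
\item[(v)] If the tokens with home in $Q$ make at least $0.9q$ trials, then more than $0.09q$ succeed.
\end{enumerate}
Suppose that they hold and that $Q$ is a union of runs. Each bucket has at least $b-2$ ordinary slots, so by (i), $Q$ starts with at least $0.98q$ fresh keys. By (iii), at most $0.01q$ of these are deleted, so at least $0.97q$ undergo a trial. The bucket before a run always has a fresh key, so these trials are made by tokens with home in $Q$.

At most $0.03q$ such tokens come from the rebuild, by (ii). At most $0.01q$ create berths, by (iii), since a position gets a new berth only when all of its berths hold new keys. At most $0.05q$ come from darts. Each token settles at its first successful trial, so at most $0.09q$ of the trials succeed. This contradicts (v).
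\end{proof}

\begin{corollary}\label{cor:runs}
For any key $x$, the runs containing the homes of $h_1(x)$ and $h_2(x)$ have expected length $O(1)$. W.h.p., every token settles within distance $O(\log n)$ of its hash, and these distances sum to $O(n)$.
\end{corollary}
\begin{proof}
A bucket lies in $g$ intervals of length $g$, so the first claim follows from $\sum_g g^2e^{-g}=O(1)$. W.h.p.\ no run is longer than $5\ln n$. There are at least $y$ runs of length $g$ with probability at most $\binom ny e^{-gy}\le(ene^{-g}/y)^y$, which is at most $n^{-5}$ for $y\ge e^2ne^{-g}+5\ln n$. So w.h.p.\ the squares of the run lengths sum to $O(n)$. At most $b(g+1)$ tokens with home in a run of length $g$ can settle, and each travels $O(g)$. Every other token travels $O(1)$.
\end{proof}

\paragraph{Vacancies are spread out.} The next lemma holds however often the same keys are deleted and reinserted.

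\begin{lemma}\label{lem:births}
Fix a set $S$ of positions and a window of $w$ consecutive updates. Let $Z$ be the largest number of vacancies, born in the window and anchored in $S$, that exist at the same time. Then
\[
\Pr[Z\ge z]\le6\exp(4w|S|/n-z/2),
\]
even conditioned on the first hash of one key.
\end{lemma}
\begin{proof}
Let $Z_1$ count the updates in the window that delete an old key from a front-yard slot in $S$. Let $Z_2$ count the distinct keys deleted in the window whose first hash is in $S$.

Consider, at some time during the window, the vacancies born in the window from deletions of new keys with first hash $j$. They occupy distinct berths of $j$, beyond the currently occupied prefix but within the longest prefix occupied so far in the window. So their number is at most the number of keys that were in that longest prefix and have since been deleted. Hence $Z\le Z_1+Z_2$.

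By (F2) for $Z_1$, and by independence for $Z_2$, we have $\E[e^{Z_i}]\le e\cdot e^{4w|S|/n}$. The factor $e$ allows for the conditioned key. Apply Markov's inequality to each, with threshold $z/2$.
\end{proof}

\begin{lemma}\label{lem:fill}
Each call to $\Fill(\lambda)$ leaves a hole with probability $O(n^{-5})$. The expected sum of the squared lags of the keys that it places is $O(\lambda n)$.
\end{lemma}
\begin{proof}
Any fixed set of at most $t$ cells of size $\lambda$ contains the anchors of at least $Kt/2$ holes with probability at most $6e^{-30t}$. In the rebuild this follows from \eqref{eq:deficit}. In a round it follows from Lemma~\ref{lem:births}, with $w|S|/n\le t/T$.

Call a cell of stage $i$ \emph{unfinished} if it contains the anchor of a hole when stage $i$ ends. Say that a dart of stage $i$ is \emph{aimed at} the cell after the one in which it lands. Every dart aimed at an unfinished cell filled a hole there.

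Suppose that $I$ is unfinished in stage $i$. Let $\mathcal T$ be the tree of cells reachable from $I$ by descending through unfinished cells, and let $t=|\mathcal T|$. An unfinished cell of a positive stage has an unfinished child, so $t>i$. A hole filled by a dart aimed at a cell of $\mathcal T$ survived all earlier stages, so its anchor is in a stage-$0$ cell of $\mathcal T$. Therefore the stage-$0$ cells of $\mathcal T$ had at least as many holes as there are darts aimed at $\mathcal T$.

For a fixed tree, the number of these darts, as read from $\pi$, has mean $Kt$. By \eqref{eq:perm}, it is at most $Kt/2$ with probability at most $2e^{-Kt/20}\le 2e^{-30t}$. There are at most $4^t$ trees with $t$ cells. Hence
\[
\Pr[I\text{ is unfinished}]\le\sum_{t>i}4^t\cdot8e^{-30t}=O(e^{-28i}).
\]
The last stage has $i\ge\frac12\log_2n$, which gives the first claim.

For the second, each of the $n/(\lambda2^i)$ cells of stage $i$ begins the stage with a hole with probability $O(e^{-28i})$. Given that it does, at most $2K$ darts are aimed at it in expectation, by (F1). Each gives a lag of at most $2\lambda2^i$. The total is $\sum_iO(\lambda n2^ie^{-28i})=O(\lambda n)$.
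\end{proof}

\paragraph{Polishing reduces the lags.} We show that the level of a vacancy bounds its lag, and that levels fall quickly.

\begin{lemma}\label{lem:lag}
The occupant of a vacancy of level $k<L$ has lag at most $2^{k+3}$. When a vacancy is retired, its occupant has lag at most $4$.
\end{lemma}
\begin{proof}
We use induction over time. Consider a polishing dart $u$. We claim that when level $k$ is reached, the hash of the token lies in $[u-2^{k+1},u]$. This is clear at the first level.

Suppose that a vacancy with anchor $a$ is served at level $k$, so that $u<a<u+2^{k+1}$. The token's hash is within $2^{k+2}$ of $a$. Hence so is the hash of the key that stays, as required for level $k-1$. If $k<L$ and the old occupant becomes the token, then its hash lies between $a-2^{k+3}$ and the previous token's hash. So the claim holds at level $k+2$.
\end{proof}

The \defn{age} of a vacancy is the number of polishing steps that it has been through.

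\begin{lemma}\label{lem:late}
Fix an update $s$, a level $k$, and an integer $a\ge1$. The probability that update $s$ gives birth to a vacancy that reaches age $a$, and then still has level at least $k$, is $O(e^{-a2^k/(160B)})$.
\end{lemma}
\begin{proof}
Every queue is sorted by time of birth. This is true at level $L$, and every other queue receives vacancies only from the front of its parent's queue.

Let $I$ be a cell of size $2^k$, let $\theta\ge4$, and put $\alpha=\theta B/2^k$. Let $\Late(I,t,\theta)$ be the event that, at the end of round $t$, some vacancy $v$ anchored in $I$ and born no later than update $s$ has level at least $k$ and age at least $\alpha$. This is impossible if $\alpha>t$. Put $t'=t-\lfloor\alpha/4\rfloor$. We claim that the event implies one of the following.
\begin{enumerate}
\item[(a)] $k<L$ and $\Late(I^+,t',3\theta/2)$ holds, where $I^+$ is the parent of $I$.
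\item[(b)] $\Late(I,t',2\theta)$ holds.
\item[(c)] Fewer than $\theta/16$ of the polishing darts with the parity of $k$, in rounds $t'+1,\ldots,t$, land in the cell before $I$.
\item[(d)] At least $\theta/16$ vacancies coexist that are anchored in $I$ and were born before update $s$, within the last $\lfloor2\alpha\rfloor$ rounds up to round $t'$.
\end{enumerate}
Indeed, $v$ has age at least $3\alpha/4$ at the end of round $t'$. Unless (a) holds, it is then already in the queue of $I$, where it stays through round $t$. Unless (c) holds, this queue is served at least $\theta/16$ times in the meantime. The vacancies served were all ahead of $v$ at the end of round $t'$, so they were born before $v$. Unless (b) holds, their ages were then less than $2\alpha$. This gives (d).

The count in (c), as read from $\pi$, has mean $\lfloor\alpha/4\rfloor2^k/B\ge\theta/8$. So (c) has probability at most $2e^{-\theta/160}$, by \eqref{eq:perm}. In (d), the window satisfies $w|I|/n\le2\theta/T$. So (d) has probability at most $6e^{-\theta/64}$, by Lemma~\ref{lem:births}.

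Now expand (a) and (b) recursively until they become impossible. At depth $d$ there are at most $2^d$ events, each with parameter at least $(3/2)^d\theta$. We conclude that $\Late(I,t,\theta)$ implies a union $\mathcal E_I$ of events of types (c) and (d), with
\[
\Pr[\mathcal E_I]\le\sum_{d\ge0}2^d\cdot8e^{-(3/2)^d\theta/160}=O(e^{-\theta/160}).
\]
This bound holds conditioned on the first hash of any one key. Moreover, $\mathcal E_I$ is determined by $\pi$ and the history before update $s$.

Take $\theta=a2^k/B$, which we may assume is at least $4$, and let $t$ be the round in which a vacancy born at update $s$ would reach age $a$. If the update deletes a new key $x$, condition on $h_1(x)$, which determines the cell $I$ of the anchor. If it deletes an old key, then by (F2) the probability in the lemma is at most $\sum_I(2|I|/n)\Pr[\mathcal E_I]$. In both cases we get $O(e^{-\theta/160})$.
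\end{proof}

\begin{lemma}\label{lem:W}
At any fixed time between operations, let $W$ be the sum, over the far keys, of the distance from dart to slot. Then $\E[W]=O(n)$.
\end{lemma}
\begin{proof}
Parked keys contribute at most $(n/B)\cdot B$. For any other far key, the distance is its lag plus the distance from the anchor to the slot. The latter is nonzero only in berths, so it sums to $O(n)$ in expectation by Corollary~\ref{cor:runs}. The lags from the rebuild sum to $O(n)$ in expectation by Lemma~\ref{lem:fill}. Those of retired vacancies are at most $4$ each.

Each round gives birth to at most $R$ vacancies. By Lemmas~\ref{lem:lag} and~\ref{lem:late}, the levels below $L$ contribute at most
\[
\sum_{k<L}2^{k+3}\sum_{a\ge1}R\cdot O\big(e^{-a2^k/(160B)}\big)=O(LRB)=O(nL/T)=O(n).
\]
An occupied vacancy of level $L$ still holds the key that $\Fill$ gave it. By the Cauchy--Schwarz inequality and Lemmas~\ref{lem:fill} and~\ref{lem:late}, those of age $a$ contribute $O\big(\sqrt{Bn}\cdot\sqrt{Re^{-a/160}}\big)=O(ne^{-a/320})$. This also sums to $O(n)$.
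\end{proof}

\paragraph{Putting the pieces together.}

\begin{proof}[Proof of Proposition~\ref{prop:front}]
\emph{Queries.} The two scans for $x$ reach fresh keys in $O(1)$ expected time, by Corollary~\ref{cor:runs}. It remains to bound the scan to a far key with dart $h_2(x)$. If that key is $x$, then $x$ is old, and by (F2) this case contributes at most $2\E[W]/n$. If it is another key, then $x$ has not produced a dart, and by (F3) this case contributes at most $2\E[W]/n$. Both are $O(1)$.

\emph{Space.} Each slot and position has $O(1)$ status bits. A berth also stores the distance back to its owner. A vacancy stores, at its slot, its level, the distance back to its anchor, and the offsets of its two neighbors in its queue. A nonempty queue stores the offsets of its ends. Anchors in one queue are within distance $B$ of each other. So these records have total length $O(ML)=O(n)$, plus a constant times the sum in Corollary~\ref{cor:runs}. W.h.p.\ they fit in a variable-bit-length array of $O(n)$ bits.

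\emph{Failures.} We have covered every kind of failure except the parking budget. We park at most $n/B+M+B/b\le3n/b$ times. Each parking dart finds an empty parking slot with conditional probability at least $0.39-0.02>1/4$. So $n/100$ darts suffice w.h.p.

\emph{Time.} All throws together take $O(n)$ expected time, by Corollary~\ref{cor:runs}. The shuffle and the initial placement take $O(n)$ time. Finding the key to be deleted, or the berths of a key, takes $O(1)$ expected time per update. Parked keys are found by one pass over the parking slots per round.

A call to $\Fill(\lambda)$ builds a binary tree of bits over the cells of size $\lambda$, recording which cells have holes. A dart of stage $i$ descends this tree in $O(i+1)$ time, and each bit is cleared at most once. In a bucket we find a hole by scanning. In a block the holes are the last entries of its queue, and we keep a pointer to the first of them. So the call takes $O(n/\lambda)$ time apart from its throws.

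For polishing, each cell of size at most $B$ has a bit telling whether the next cell has a nonempty queue. A dart needs the set bits, at levels of one parity, on a leaf-to-root path of length $L=O(\log\log n)$. Cut these trees into $O(1)$ layers of subtrees of height at most $\frac12\log\log n$. The bits of a subtree fit in a word. So lookups in a precomputed table of $o(n)$ bits list the required bits in $O(1)$ time, plus $O(1)$ per bit listed. Each bit listed leads to a service, and an epoch has at most $(L+1)M=O(n)$ services.

Thus an epoch takes $O(n)$ expected time, which is $O(T)=O(\log B)$ per update.
\end{proof}

\section{A Two-Choice Algorithm for Full Tables, With $O(\log\log n)$ Updates}\label{sec:back}

We now take $N=n$. The front yard leaves about $n/(2B)$ slots unused, and the set of these slots keeps changing. We fill them from a \defn{backyard} of connectors, which absorbs each change in $O(\log\log n)$ time.

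\subsection{The Algorithm}

\paragraph{Parameters.} Let $J=O(\log\log n)$ be the largest integer with $0.4\cdot1.1^{-J}\log_2n\ge10\log_2\log_2n$. For $0\le j\le J$, let
\[
r_j=2^{\lfloor0.4\cdot1.1^{j-J}\log_2n\rfloor}.
\]
Let $\ell_j=2^{\lceil1.5\log_2r_j\rceil}$ for $j<J$, and let $\ell_J=n/r_J$. Then $\frac12\log_2^{10}n\le r_0\le\log_2^{11}n$, and $r_{j+1}=\Theta(r_j^{1.1})$, and $\ell_j=\Theta(r_j^{1.5})$. We run the front yard with $B=r_0\ell_0$. Let $\kappa=O(\log\log n)$ be the least power of two that is at least $b(J+1)$.

\paragraph{Hubs and connectors.} In each cell of size $r_j\ell_j$, the first $\ell_j$ positions congruent to $jb$ modulo $\kappa$ form a \defn{hub} of \defn{tier} $j$. There are $H_j=n/(r_j\ell_j)$ such hubs, so $H_0=n/B$ and $H_J=1$. Their union $A_j$ has size $n/r_j$. The set $A=\bigcup_jA_j$ has at most one position in each bucket.

A key $x$ is a \defn{connector of tier $j$}, for $j<J$, if $h_1(x)\in A_j$ and $h_2(x)\in A_{j+1}$. It \defn{belongs} to the hub containing $h_1(x)$, and its \defn{parent} is the hub containing $h_2(x)$. Among $n$ keys, the expected numbers of connectors in tier $j$, and belonging to one of its hubs, are
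\[
\nu_j=\frac{n}{r_jr_{j+1}}\qquad\text{and}\qquad c_j=\frac{\nu_j}{H_j}=\frac{\ell_j}{r_{j+1}}=\Theta(r_j^{0.4}).
\]
Set $\nu_J=c_J=0$.

\paragraph{The slots of a hub.} The slots of a tier-$0$ hub are the unreserved slots of the \emph{next} block that the front yard is not currently using. Hubs of higher tiers have fixed slots. Define $\bar U_0=\nu_0-H_0/2$, and for $j\ge1$ define
\[
\bar U_j=\nu_j/2,\qquad s_j=\bar U_{j-1}/H_j+c_j/2 .
\]
All of $\nu_j,H_j,c_j$ are powers of two or zero, and it follows that $s_j$ is an integer. Also,
\begin{equation}\label{eq:incoming}
\bar U_{j-1}/H_j\le\ell_j/r_{j-1}=O(r_j^{0.6}),
\end{equation}
so $s_j<\ell_j$. A hub of tier $j\ge1$ reserves the first $s_j$ slots after its last position that are congruent to $jb+1$ modulo $\kappa$. These are second slots of buckets, and they lie within distance $2\kappa\ell_j$ of every position of the hub. Since $H_is_i=\bar U_{i-1}+\nu_i-\bar U_i$, we have
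\begin{equation}\label{eq:telescope}
\sum_{i\ge j}H_is_i=\bar U_{j-1}+\sum_{i\ge j}\nu_i\qquad(1\le j\le J).
\end{equation}

\paragraph{The invariant.} Each hub lists its connectors by first hash, breaking ties by key, and records their current slots. A prefix of the list is \defn{down}, that is, stored in the hub's own slots. The others are \defn{up}, that is, stored in their parents' slots. The prefix has whatever length makes the hub's slots exactly full. This determines the prefixes, one tier at a time from tier $0$.

The top hub has no connectors of its own. If all other slots are full, it has one empty slot for each key that is currently missing from the array. There are $O(1)$ of these during an operation, and we remember where they are. The epoch fails if some hub below the top has no prefix of the required length, or if a list in tier $j$ has more than $2c_j$ entries.

\paragraph{Updates.} We restore the invariant whenever a connector is inserted or deleted, and whenever the front yard starts or stops using a slot. Each such \defn{change} leaves one hub with an empty slot, or with one key that needs a slot. (An inserted connector needs a slot in its own hub if it falls inside the down prefix, and in its parent otherwise.)

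A hub with an empty slot brings its first up connector down, which empties a slot of that connector's parent. A hub with a key that needs a slot sends its last down connector up, and the parent then has a key that needs a slot. Either way, the disturbance reaches the top hub after at most $J$ moves.

At a rebuild, we first rebuild the front yard, and then sort and place the connectors.

\paragraph{Queries.} Whether $x$ is a connector can be read from its hashes in $O(1)$ time. If it is not, we query the front yard. If it is a connector of tier $j$, we scan $2\kappa\ell_{j+1}$ slots from each hash. If $j=0$, and $h_1(x)$ is at most the first hash of the last down connector of its hub, we also make a \defn{long scan} of $2B$ slots from $h_1(x)$.

\subsection{Analysis}

Let $C_j$ be the current number of connectors of tier $j$. By Chernoff bounds, w.h.p.\ throughout the epoch,
\begin{equation}\label{eq:Cj}
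|C_j-\nu_j|=O\big(\sqrt{\nu_j\log n}\big)\qquad\text{for all }j.
\end{equation}
By \eqref{eq:telescope}, $F=H_0/2+\sum_j(C_j-\nu_j)+O(1)$. So \eqref{eq:F} holds w.h.p., and Proposition~\ref{prop:front} applies.

For the analysis, let the front yard run on even if the backyard fails. Let $\mathcal F$ specify which keys are connectors and of which tier, the hashes of all other keys, and the coins of the front yard. Then $\mathcal F$ determines everything that the front yard does in the epoch. Given $\mathcal F$, the connectors have independent hash pairs, uniform on $A_j\times A_{j+1}$ in tier $j$.

\begin{lemma}\label{lem:back}
W.h.p., the backyard does not fail during an epoch.
\end{lemma}
\begin{proof}
W.h.p., every tier-$0$ hub always has $O(\log n)$ slots. Indeed, each such slot is a parking slot or a hole born in the current round. A hole is within distance $O(\log n)<B$ of its anchor, by Corollary~\ref{cor:runs}. So Lemma~\ref{lem:births} applies, with $|S|=2B$ and $w=R$.

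Fix an $\mathcal F$ for which this and \eqref{eq:Cj} hold, and fix the moment after one of the $O(n)$ changes. The Chernoff bounds below each fail with probability $O(n^{-6})$, which allows a union bound over all hubs and moments.

Since $c_j=\Omega(\log^4n)$, each hub of tier $j<J$ has $(1\pm o(1))c_j$ connectors. In particular, the hubs of tier $0$ have enough connectors to fill their slots.

Now let $1\le j\le J$, and suppose that the prefixes exist in all lower tiers. Let $U_{j-1}$ be the number of up connectors of tier $j-1$. All slots outside tiers $j,\ldots,J$ are full, so counting keys gives
\[
U_{j-1}+\sum_{i\ge j}C_i=\sum_{i\ge j}H_is_i-d,
\]
where $0\le d=O(1)$ is the number of keys missing from the array. For $j=J$, this says that the top hub has room. For $j<J$, together with \eqref{eq:telescope} and \eqref{eq:Cj}, it gives
\[
U_{j-1}/H_j=\bar U_{j-1}/H_j\pm O\big(\sqrt{c_j\log n}\big).
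\]
Which connectors of tier $j-1$ are up depends only on $\mathcal F$, on their first hashes, and on the hashes in lower tiers. So their parents are independent and uniform, and the number that a given hub receives is binomial with mean $U_{j-1}/H_j$. By \eqref{eq:incoming}, it deviates from this mean by $O(r_j^{0.3}\sqrt{\log n})=O(r_j^{0.35})=o(c_j)$. The hub is therefore left with $c_j/2\pm o(c_j)$ slots to fill, and it has a prefix of this length.
\end{proof}

\begin{lemma}\label{lem:backquery}
For any key $x$, the expected time spent querying $x$ as a connector is $O(1)$.
\end{lemma}
\begin{proof}
The scans other than the long scan cost
\[
\sum_{j<J}\frac{O(\kappa\ell_{j+1})}{r_jr_{j+1}}=O\Big(\kappa\sum_{j<J}r_j^{-0.45}\Big)=o(1).
\]
The key $x$ is a connector of tier $0$ with probability $1/(r_0r_1)=c_0/B$. So it suffices to show that it then causes a long scan with probability $O(1/c_0)$.

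Fix an $\mathcal F$, including the fact that $x$ has tier $0$, for which \eqref{eq:F} and \eqref{eq:Cj} hold. The hub of $x$ is uniform, so its number $q$ of slots has mean $F/H_0\le1$. The index $z\in\{0,\ldots,\ell_0-1\}$ of $h_1(x)$ within the hub is also uniform. A long scan requires that fewer than $q$ other connectors of the hub have a smaller index. The number that do is binomial, with mean at least $\mu_z=zc_0/(3\ell_0)$. If $\mu_z\ge2q$, this number is below $q$ with probability at most $e^{-\mu_z/8}$. Averaging over $z$ gives $O((q+1)/c_0)$, and averaging over the hub gives $O(1/c_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have already handled $\epsilon\ge1/\log n$. For smaller $\epsilon$, it suffices to support load factor $1$ with $O(\log\log n)$ update time. The front yard takes $O(\log B)=O(\log\log n)$ amortized expected time per update. Queries take $O(1)$ expected time, by Proposition~\ref{prop:front} and Lemmas~\ref{lem:back} and~\ref{lem:backquery}.

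The lists have total capacity $O(\sum_j\nu_j)=O(n/\log^{20}n)$ words. So they take $o(n)$ bits, and can be rebuilt in $O(n)$ time. Each update causes $O(1)$ changes, and each maintenance step causes $O(R)$. A change takes $O(J)$ time for its moves. If the front yard displaces a connector, we find its list entry by binary search in $O(\log c_0)=O(\log\log n)$ time. Inserting or deleting a connector of tier $j$ takes a further $O(c_j)$ time to edit its list, which is $\sum_jO(c_j)/(r_jr_{j+1})=o(1)$ in expectation.
\end{proof}

\section{Optimal Bounds at Every Load Factor}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $m$ be the least power of two that is at least $C\epsilon^{-4}$, for a large constant $C$. If $m\ge n$, use Theorem~\ref{thm:main} with a single page. Otherwise, implement each page of $m$ slots as a table from Theorem~\ref{thm:main} that supports load factor $1$. Its metadata is packed into $O(m)$ bits, using fields of $O(\log m)$ bits. The hashes of $x$ amount to a uniform page $g(x)$ and two independent uniform offsets, which $x$ uses in whichever page stores it.

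We assign keys to pages by linear probing. Call a page full if it has $m$ real keys. An insertion uses the first page at or after $g(x)$ that is not full, and a query searches each page up to that one. After a deletion from a full page, we read the following pages, through the first one that is not full. If some key there has passed over the page of the deletion, we move the smallest such key back, and repeat from the page that it left.

These decisions ignore the offsets. So, given $g$, each page sees a fixed sequence of updates, and Theorem~\ref{thm:main} applies to it.

A maximal interval of $t$ full pages contains $g(y)$ for at least $tm$ keys $y$, whereas at most $(1-\epsilon)tm$ are expected. Even conditioned on $g(x)$, this has probability $e^{-\Omega(\epsilon^2tm)}=e^{-\Omega(t\sqrt m)}$ for a given interval. If $g(x)$ lies in such an interval, an operation on $x$ causes $O(t)$ page operations and $O(t^2m)$ other work. Summing over $t$, and over the $t$ intervals of length $t$ that contain $g(x)$, shows that both have expectation $O(1)$. So does the total size of the full pages that a query passes over. Hence queries take $O(1)$ expected time, and updates take $O(\log\log m)=O(\log\log\epsilon^{-1})$ amortized expected time.
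\end{proof}

\section{A Lower Bound for Ordered Tables}\label{sec:ordered}

In an ordered table, every key has a chosen hash, and these hashes appear in cyclically sorted order along the array. The following argument allows any metadata and any query time.

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
With probability $1-o(1)$, no position is a hash of more than $\log n$ keys. Fix such a table, before the deletion, and fix the hashes of the new key $x$. Call slot $s$ \emph{critical} for a position $u$ if $u$ lies on the closed arc from the chosen hash in slot $s$ to the chosen hash in slot $s+1$. Each position has at most $\log n+1$ critical slots.

Let $t=\lfloor\log n/(5\log\log n)\rfloor$. Suppose that at most $t$ surviving keys change their slot or their choice. Let $z$ be $x$ or a changed key, and suppose that it ends in slot $p$ with chosen hash $u$. The nearest unchanged keys on the two sides of $p$ are within $t+1$ slots of it, and $u$ lies on the arc between their hashes. These two keys had the same slots and hashes in the original table, so some slot between them, inclusive, is critical for $u$. Since $u$ is $h_1(z)$ or $h_2(z)$, this leaves at most
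\[
d=2(\log n+1)(2t+3)\le\log^3n
\]
options for $p$, and they are determined by $z$ and the original table.

Both tables are full. So $x$ takes the slot of some key, which takes the slot of another, and so on, until the slot of the deleted key is reached within $t+1$ steps. Hence the deleted key belongs to a set of at most $2d^{t+1}=o(n)$ keys that is determined by $x$ and the original table. It was chosen uniformly, so this has probability $o(1)$.
\end{proof}

\end{document}
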